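\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZFC}{{\rm ZFC}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\crit}{\operatorname{crit}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Bad}{\operatorname{Bad}}
\newcommand{\cL}{{\mathbb L}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\ULS}{{\mathrm{ULST}}}
\newcommand{\SULS}{{\mathrm{SULST}}}
\newcommand{\res}{\mathbin{\upharpoonright}}

\title[The ULST number of the equicardinality logic]{The upward L\"owenheim-Skolem-Tarski number of the equicardinality logic is supercompact}
\author{Claude}
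\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gitman and Osinski introduced cardinal correct extendible cardinals in order to study the upward L\"owenheim-Skolem-Tarski number ($\ULS$) of the equicardinality logic $\cL(I)$. They showed that the existence of this number implies the consistency of a strongly compact cardinal. We prove in $\ZFC$ that the $\ULS$ number, the strong $\ULS$ number and the least strong compactness cardinal of $\cL(I)$ all equal the least cardinal correct extendible cardinal, and that this cardinal is supercompact. This answers three of their questions. It also shows that the upward L\"owenheim-Skolem-Tarski theorem for $\cL(I)$ implies the downward one for full second-order logic.

The results follow from a closure theorem. If $\alpha$ is $\Sigma_3$-correct and $j:V_\alpha\to M$ is an elementary embedding into a transitive model with the correct cardinals, then $j[\lambda]\in M$ for every $\lambda<\alpha$.
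\end{abstract}

\maketitle

\section{Introduction}

The equicardinality logic $\cL(I)$ adds to first-order logic H\"artig's quantifier, which says that two definable sets have the same size. It asks much less of the set-theoretic universe than second-order logic $\cL^2$ does. To evaluate its sentences we need to know which ordinals are cardinals, but we need to know nothing about power sets. For downward L\"owenheim-Skolem properties the difference is dramatic. The L\"owenheim-Skolem-Tarski number of $\cL^2$ is the least supercompact cardinal \cite{Magidor}, while that of $\cL(I)$ can be the first weakly inaccessible cardinal \cite{MV}. In this article, we show that nothing of this kind can happen in the upward direction.

\begin{definition}[\cite{GKV,GO}]
Let $\sL$ be a logic.
\begin{enumerate}
\item $\ULS(\sL)$ is the least $\delta$ such that every structure of size at least $\delta$ satisfying an $\sL$-sentence $\varphi$ is a substructure of arbitrarily large models of $\varphi$.
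\item $\SULS(\sL)$ is the least $\delta$ such that every structure of size at least $\delta$ has arbitrarily large $\sL$-elementary extensions.
\item $\delta$ is a \emph{strong compactness cardinal} for $\sL$ if an $\sL$-theory has a model whenever all its subsets of size less than $\delta$ do.
\end{enumerate}
\end{definition}

For $\cL^2$, all three notions single out the least extendible cardinal \cite{Magidor,GO}. To study $\cL(I)$, Gitman and Osinski weakened extendibility as follows. A transitive model $M$ is \emph{cardinal correct} if all its cardinals are cardinals in $V$.

\begin{definition}[\cite{GO}]
A cardinal $\kappa$ is \emph{weakly cardinal correct extendible} if for every limit ordinal $\alpha>\kappa$ there are a cardinal correct $M$ and an elementary $j:V_\alpha\to M$ with $\crit(j)=\kappa$. It is \emph{cardinal correct extendible pushing up} $\delta\geq\kappa$ if, whenever $\alpha>\delta$, we can also have $j(\delta)>\alpha$. It is \emph{cardinal correct extendible} if this holds with $\delta=\kappa$.
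\end{definition}

\begin{theorem}[{\cite[Sections 3, 9 and 11]{GO}}]\label{th:GO}
\leavevmode
\begin{enumerate}
\item If $\delta$ is a strong compactness cardinal for $\sL$, then $\SULS(\sL)\leq\delta$.
\item Cardinal correct extendible cardinals are strongly compact.
\item If $\ULS(\cL(I))$ exists, then some $\kappa$ is cardinal correct extendible pushing up some $\delta$.
\end{enumerate}
\end{theorem}

They also showed that the existence of $\ULS(\cL(I))$ implies the consistency of a strongly compact cardinal. They asked whether the weak form of cardinal correct extendibility is really weaker, whether pushing up $\delta$ makes $\delta$ a strong compactness cardinal for $\cL(I)$, and whether $\ULS(\cL(I))$ is itself pushed up. We answer these three questions, and we raise the lower bound from strong compactness to supercompactness.

\begin{theorem}\label{th:main}
Every weakly cardinal correct extendible cardinal is cardinal correct extendible and supercompact. If any one of the following four cardinals exists, then they all exist and are equal:
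\begin{enumerate}
\item the least cardinal correct extendible cardinal,
\item the least strong compactness cardinal for $\cL(I)$,
\item $\SULS(\cL(I))$,
\item $\ULS(\cL(I))$.
\end{enumerate}
In particular, $\ULS(\cL(I))$ is supercompact whenever it exists.
\end{theorem}

As a direct implication this is close to the limit of what can be proved. Goldberg, Osinski and Poveda showed that the least cardinal correct extendible cardinal can be the least strongly compact cardinal \cite{GOP}, so it need not be extendible or have a supercompact cardinal below it. We do not determine the exact consistency strength, which now lies between a supercompact and an extendible cardinal.

Theorem~\ref{th:main} comes from the fact that the cardinal correctness of a target model forces its closure. We write $\alpha\in C^{(n)}$ if $V_\alpha\prec_{\Sigma_n}V$.

\begin{theorem}\label{th:closure}
Suppose that $\alpha\in C^{(3)}$, $M$ is transitive and cardinal correct, and $j:V_\alpha\to M$ is elementary. Then $j[\lambda]\in M$ for every $\lambda<\alpha$. In particular, $V_\alpha\subseteq M$.
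\end{theorem}

The main difficulty is that $M$ is not assumed to contain, or even to cover, any countable set of ordinals. Suppose that covering fails at $\lambda$. Then $M$ has elementary submodels which are cofinal in large successor cardinals but do not contain $\lambda$ as a subset. We use such submodels twice, with opposite effects. Below $\alpha$, they show that certain scales of $V$ have few bad points. This is a first-order property of $\lambda$. Above $j(\lambda)$, they produce scales of $M$ with many bad points, so that $j(\lambda)$ does not have the property in $M$. This contradicts elementarity.

Embeddings with cardinal correct targets were first studied by Caicedo \cite{Caicedo}. The closest earlier work is Goldberg's. In \cite{GoldbergNote} he obtained strong compactness from such embeddings and computed the sizes of covers of $j[\theta]$, building on Ketonen \cite{Ketonen}. Our Lemma~\ref{le:tight} is a version of that computation. In \cite{GoldbergUlt} he ruled out cardinal preserving embeddings of $V$ using indecomposable ultrafilters and a proper class of strongly compact cardinals. Good scales were first played against cardinal preserving embeddings by Goldberg and Thei \cite{GT}. We also use Solovay's argument for the singular cardinals hypothesis \cite{Solovay}, an idea from Viale's work on covering properties \cite{Viale}, and the theory of good points and exact upper bounds \cite{Shelah,MS}.

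\section{Cardinal correct models}\label{sec:models}

In this section, we fix the setting for the proof of Theorem~\ref{th:closure}. Until the end of Section~\ref{sec:closure}, $\alpha$, $M$ and $j$ are as in that theorem. The theorem is trivial if $j$ moves no ordinal, so we let $\kappa=\crit(j)$. The theorems of $\ZFC$ that we apply inside $M$ are all $\Pi_2$, so they hold in $V_\alpha$ and hence in $M$. Cofinalities and cardinal arithmetic are computed in $V$ unless we say otherwise.

The cardinals of $M$ are exactly the cardinals which belong to $M$. Thus $M$ computes $\eta^{+\xi}$ correctly, its successor cardinals are regular in $V$, and $(\theta^\sigma)^M\leq\theta^\sigma$. A limit cardinal may be regular in $M$ and singular in $V$. However, let's call an interval $(\eta,\eta^{+\xi}]$ \emph{short} if $\eta$ is an infinite cardinal and $\xi<\eta^+$. Limit cardinals in a short interval are singular in $M$, which gives the following.

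\begin{lemma}\label{le:short}
An $M$-regular cardinal in a short interval is a successor cardinal. If $\cf^M(x)$ is a successor cardinal, then $\cf^M(x)=\cf(x)$.
\end{lemma}

A \emph{hull} is an elementary substructure $H\prec j(V_\chi)$, not necessarily in $M$. Here $\chi<\alpha$ is a $\beth$-fixed point, and in each argument we take its cofinality larger than all the other objects of $V_\alpha$ involved. For an infinite cardinal $w\in H$ with $w<\cf^M(j(\chi))$, let
$$H[w]=\{h(x)\mid h\in H\text{ is a function on }[w]^{<\omega}\text{ and }x\in[w]^{<\omega}\}.$$
This is a hull containing $H\cup w$.

\begin{lemma}\label{le:hulls}
Let $H$ be a hull.
\begin{enumerate}
\item If $x\in H$ is a limit ordinal and $\rho=\cf^M(x)$, then $\sup(H\cap x)$ and $\sup(H\cap\rho)$ have the same cofinality. If $K\supseteq H$ is a hull and $\sup(K\cap\rho)=\sup(H\cap\rho)$, then $\sup(K\cap x)=\sup(H\cap x)$.
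\item If $\rho\in H$ is an infinite cardinal, then $|H\cap\rho^+|\leq|H\cap\rho|^+$.
\item If $\xi_0$ is the least ordinal not in $H$, $\xi_1=\min(H\setminus\xi_0)$ and $\sigma\in H$ is an infinite cardinal, then $H\cap\sigma^{+\xi_1}\subseteq\sigma^{+\xi_0}$.
\item If $\rho\in H$ is $M$-regular and $\rho>w$, then $\sup(H[w]\cap\rho)=\sup(H\cap\rho)$. If moreover $M\models\rho^w=\rho$, then $|H[w]\cap\rho|\leq|H\cap\rho|\cdot w$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), use an increasing cofinal map $\rho\to x$ in $H$. For (2), every proper initial segment of $H\cap\rho^+$ has size at most $|H\cap\rho|$. For (3), if $x\in H$ has cardinality $\sigma^{+\zeta}$, then $\zeta\in H$. For (4), if $h\in H$ maps $[w]^{<\omega}$ into $\rho$, then the supremum of its range is in $H\cap\rho$. When $M\models\rho^w=\rho$, there are only $|H\cap\rho|$ such functions in $H$.
\end{proof}

\section{Good and bad points}

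In this section, we review the facts about sequences of functions that we will need. They are standard consequences of Shelah's work \cite{Shelah}, and we include the short proofs.

Let $A$ be a linear order without a maximum. For ordinal-valued functions on $A$, write $f<^*g$ if $f(\zeta)<g(\zeta)$ for all sufficiently large $\zeta$. A sequence of such functions is \emph{increasing} if it is $<^*$-increasing. An increasing sequence is \emph{good} if its length has cofinality greater than $|A|$ and it has a cofinal subsequence which is pointwise strictly increasing on some final segment of $A$. If $f=\la f_\beta\mid\beta<\tau\ra$ is increasing and $\beta<\tau$ has cofinality greater than $|A|$, then $\beta$ is a \emph{good point} if $f\res\beta$ is good, and a \emph{bad point} otherwise.

Two increasing sequences are \emph{interleaved} if every term of each is $<^*$-below a term of the other. Their lengths then have the same cofinality.

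\begin{lemma}\label{le:sandwich}
A sequence interleaved with a good sequence is good. In particular, every cofinal subsequence of a good sequence is good.
\end{lemma}
\begin{proof}
Let $\tau$ be the common cofinality. Choose cofinally many terms $f_i<^*g_i<^*f_{i+1}$, for $i<\tau$, where the $g_i$ come from the second sequence and the $f_i$ are pointwise increasing above some $\zeta_0$. Since $\tau>|A|$, there is $\zeta_1\geq\zeta_0$ such that, for unboundedly many $i$, both inequalities hold pointwise above $\zeta_1$. These $g_i$ are pointwise increasing above $\zeta_1$.
\end{proof}

Suppose that $\la\rho_\zeta\mid\zeta\in A\ra$ is an increasing sequence of regular cardinals with singular supremum $\mu$. Any $\mu$ members of $\prod_\zeta\rho_\zeta$ have a $<^*$-upper bound in this product. So any $\mu^+$ members are dominated by the terms of an increasing sequence of length $\mu^+$. A \emph{scale at $\mu$} is such a sequence which dominates the whole product, and one exists if $\mu^{|A|}=\mu^+$. If $A$ is a regular cardinal $\iota$, we say that the scale has \emph{width} $\iota$.

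Recall Shelah's theorem that an increasing sequence whose length has cofinality greater than $2^{|A|}$ has an \emph{exact upper bound} $h$ (see \cite[Lemma 24.10]{Jech}). This means that every term is $<^*h$, and every $g<^*h$ is $<^*$-below some term. We may take the values of $h$ to be limit ordinals.

\begin{lemma}\label{le:eub}
Let $h$ be an exact upper bound of an increasing sequence whose length has cofinality $\tau>2^{|A|}$.
\begin{enumerate}
\item $\cf(h(\zeta))\leq\tau$ for all large $\zeta$.
\item If $\rho^{|A|}<\tau$, then $\cf(h(\zeta))>\rho$ for all large $\zeta$.
\item If $\cf(h(\zeta))=\tau$ for all large $\zeta$, then the sequence is good.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that the sequence is $\la f_\beta\mid\beta<\tau\ra$. For (1), where $\cf(h(\zeta))>\tau$, let $g(\zeta)$ be the supremum of those $f_\beta(\zeta)$ which are below $h(\zeta)$, and let $g(\zeta)=0$ elsewhere. Then $g<h$, so $g<^*f_\beta$ for some $\beta$. Hence the first case occurs only boundedly often.

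For (2), suppose that $S_\zeta\subseteq h(\zeta)$ is cofinal and of size at most $\rho$ for all $\zeta$ in an unbounded set $D$. A single $f_\beta$ eventually dominates on $D$ every member of $\prod_{\zeta\in D}S_\zeta$. This is impossible, since $f_\beta<^*h$.

For (3), choose increasing cofinal maps $e_\zeta:\tau\to h(\zeta)$. The functions $\zeta\mapsto e_\zeta(i)$, for $i<\tau$, are pointwise increasing and interleaved with the $f_\beta$.
\end{proof}

\begin{lemma}\label{le:bad}
Let $\theta_0$ be a successor cardinal such that $\theta^{|A|}=\theta$ for all successor cardinals $\theta\geq\theta_0$. If an increasing sequence on $A$ has a bad point of cofinality $\tau>\theta_0$, then $\tau=\mu^+$ for a singular $\mu$ with $\cf(A)\leq\cf(\mu)\leq|A|$.
\end{lemma}
\begin{proof}
Let $h$ be an exact upper bound at the bad point. By Lemma~\ref{le:eub}, the set $D=\{\zeta\mid\cf(h(\zeta))<\tau\}$ is unbounded, and $\mu=\sup_{\zeta\in D}\cf(h(\zeta))<\tau$ satisfies $\mu^{|A|}\geq\tau$. By our hypothesis, $\tau=\mu^+$, $\mu$ is a limit cardinal, and $\rho^{|A|}<\mu$ for all $\rho<\mu$. Hence $\cf(\mu)\leq|A|$. If $\cf(\mu)<\cf(A)$, then $\cf(h(\zeta))$ is bounded below $\mu$ on an unbounded subset of $D$, contradicting Lemma~\ref{le:eub}(2).
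\end{proof}

\begin{lemma}\label{le:supbad}
Let $i$ be an elementary embedding of $V$ or $V_\alpha$ into a transitive model $N$. Let $f$ be an increasing sequence of length $\mu^+$ of functions $\omega\to\mu$. If $\gamma=\sup i[\mu^+]<i(\mu^+)$, then $N$ satisfies that $\gamma$ is a bad point of $i(f)$.
\end{lemma}
\begin{proof}
Otherwise, by Lemma~\ref{le:sandwich}, there is $n$ such that $i(f_\beta)(n)=i(f_\beta(n))$ is strictly increasing on an unbounded set of $\beta<\mu^+$. This gives an injection of $\mu^+$ into $\mu$.
\end{proof}

\section{Tight covers}

In this section, we show that for many $\theta$, the set $j[\theta]$ is covered by a set in $M$ of size $\theta$. We begin with cardinal arithmetic.

\begin{lemma}\label{le:SCH}
There is $\delta_0<\alpha$ such that $\theta^\omega=\theta$ for every successor cardinal $\theta\geq\delta_0$.
\end{lemma}
\begin{proof}
Let $B$ be the class of successor cardinals $\theta$ with $\theta^\omega>\theta$. By the correctness of $\alpha$, it suffices to show that $B\cap\alpha$ is bounded in $\alpha$. Suppose not. Again by correctness, there is a strong limit cardinal $\nu<\alpha$ of cofinality $\kappa$ which is a limit point of $B$. Then $j(\nu)>\nu$, and $j(\nu)$ is a limit point of $B^M\subseteq B$. So the least $\theta=\mu^+$ in $B$ above $\nu$ is less than both $\alpha$ and $j(\nu)$. Since $\nu^\omega=\nu$, the minimality of $\theta$ gives that $\mu>\nu$, $\cf(\mu)=\omega$, and $\rho^\omega<\mu$ for all $\rho<\mu$.

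We now follow Solovay. The cardinal $j(\theta)$ is regular and greater than $\theta$, so $\gamma=\sup j[\theta]<j(\theta)$. As $j(\mu)=\sup j[\mu]$ is singular in $M$, we have $\cf^M(\gamma)<j(\rho)$ for some $\rho<\mu$. For limit $\beta<\theta$, fix a club $C_\beta\subseteq\beta$ of order type $\cf(\beta)$. Since $j[\theta]$ is $\omega$-closed, the set $S=\{\xi<\theta\mid j(\xi)\in j(C)_\gamma\}$ has size $\theta$. By elementarity, each countable subset of $S$ is contained in some $C_\beta$ of size less than $\rho$. Hence $\theta^\omega\leq\theta\cdot\rho^\omega=\theta$, a contradiction.
\end{proof}

We now fix a successor cardinal $\delta$ with $\delta_0\leq\delta<\alpha$. If $j[\alpha]\not\subseteq\alpha$, we choose it so that $j(\delta)\geq\alpha$.

\begin{corollary}\label{cor:SCH}
If $\sigma\geq\delta$, then $\theta^\sigma=\theta$ for every successor cardinal $\theta>2^\sigma$.
\end{corollary}
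\begin{proof}
The least counterexample would be $\mu^+$, where $\mu>2^\sigma$ is singular, $\rho^\sigma<\mu$ for all $\rho<\mu$, and $\mu^{\cf(\mu)}>\mu^+$. Lemma~\ref{le:SCH} excludes $\cf(\mu)=\omega$. Together with Silver's theorem \cite[Chapter 8]{Jech}, it also excludes $\cf(\mu)>\omega$.
\end{proof}

The equations in Lemma~\ref{le:SCH} and Corollary~\ref{cor:SCH} pass down to $M$. By elementarity, Corollary~\ref{cor:SCH} also holds in $M$ with $(2^\sigma)^M$ in place of $2^\sigma$, provided that $\sigma\geq j(\delta)$.

For $a\in j(Z)$, let
$$H(a)=\{j(g)(a)\mid g:Z\to V_\chi\}.$$
This is a hull containing $j[V_\chi]$, and it is closed under $\omega$-sequences. Increasing $\chi$ adds no ordinals to it below the old $j(\chi)$. If $\rho>|Z|$ is regular, then
\begin{equation}\label{eq:cont}
\sup(H(a)\cap j(\rho))=\sup j[\rho].
\end{equation}
We write $\gamma_\theta=\sup j[\theta]$.

\begin{lemma}\label{le:tight}
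Let $\theta=\mu^+<\alpha$, where $\mu>\delta$ has cofinality $\omega$. Then $\cf^M(\gamma_\theta)=\theta$. Moreover, if $H=H(a)$ contains $\gamma_\theta$, then:
\begin{enumerate}
\item There is $A_\theta\in H$ with $j[\theta]\subseteq A_\theta\subseteq j(\theta)$ and $|A_\theta|^M=\theta$.
\item $\mu\in H$, $\cf^M(\mu)=\omega$, and $H\cap\theta$ is unbounded in $\theta$.
\item If $\rho\in H$ is $M$-regular and $\sup(H\cap\rho)$ has cofinality at most $\theta$, then $\rho\leq\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\gamma_\theta=j(\theta)$, then $\cf^M(\gamma_\theta)$ is a successor cardinal. If $\gamma_\theta<j(\theta)$, the same follows from Lemma~\ref{le:supbad} and from Lemma~\ref{le:bad} applied in $M$. So $\cf^M(\gamma_\theta)=\cf(\gamma_\theta)=\theta$.

For (1), take a club $C\in H$ in $\gamma_\theta$ of order type $\theta$. The set $X=\{\xi<\theta\mid j(\xi)\in C\}$ is unbounded. Take a bijection $b:X\to\theta$, and let $A_\theta=j(b)[C\cap j(X)]$.

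For (2), a bijection in $H$ between $A_\theta$ and $\theta$ shows that $|H\cap\theta|=\theta$. Then $|H\cap\mu|=\mu$ by Lemma~\ref{le:hulls}(2). So $H$ is cofinal in $\mu$, and by its closure it contains a cofinal $\omega$-sequence.

For (3), let $\{j(g_\xi)(a)\mid\xi<\theta\}$ be cofinal in $H\cap\rho$, and put $g(z)=\la g_\xi(z)\mid\xi<\theta\ra$. The image $Y$ of $A_\theta$ under the sequence $j(g)(a)$ belongs to $H$ and contains this set. By elementarity, $Y\cap\rho$ is cofinal in $\rho$, and so $\rho\leq|Y|^M\leq\theta$.
\end{proof}

\section{Thin hulls}

In this section, we study subsets of $M$ on which $M$ has a cover property.

\begin{definition}
A set $K\subseteq M$ is \emph{thin} if each countable subset of $K$ is contained in some $Y\in M$ with $|Y|^M\leq\delta$.
\end{definition}

The hulls $H(a)$ are thin. Using Skolem functions in $M$, we see that any finitely many thin subsets of $j(V_\chi)$ are contained in a thin hull. The next lemma provides large thin sets even above $\alpha$. Its proof adapts the derivation of covering properties from strong compactness in \cite{Viale}.

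\begin{lemma}\label{le:thinexists}
If $\delta<\mu<j(\chi)$ and $\mu$ is a cardinal with $\cf^M(\mu)=\omega$, then $\mu^+$ has a thin unbounded subset.
\end{lemma}
\begin{proof}
If $\mu<\alpha$, use Lemma~\ref{le:tight}(2). Otherwise $j[\alpha]\not\subseteq\alpha$, and so $j(\delta)\geq\alpha$. Consider the following statement.
\begin{quote}
For every $\nu>\delta$ of cofinality $\omega$, there is a countably complete uniform ultrafilter on $\nu^+$ which concentrates on ordinals of cofinality less than $\delta$, and such that every regressive function is bounded on a set in the ultrafilter.
\end{quote}
For $\nu<\alpha$, the ultrafilter derived from $j$ using $\gamma_{\nu^+}$ is a witness, because $\cf^M(\gamma_{\nu^+})=\nu^+<j(\delta)$. The statement is $\Pi_2$, so it holds in $V$. Let $U$ be such an ultrafilter on $\mu^+$, with ultrapower embedding $i$. Then $[\mathrm{id}]_U=\sup i[\mu^+]$.

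Take an increasing sequence $f\in M$ of length $\mu^+$ of functions $\omega\to\mu$. By Lemma~\ref{le:supbad}, $U$-almost every $\beta$ is a bad point of $f$ in $V$, and hence in $M$. By Lemma~\ref{le:bad} in $M$, for such a $\beta$ either $\cf^M(\beta)\leq\delta$, or $\cf^M(\beta)$ is a successor cardinal and so equals $\cf(\beta)$. Thus $U$-almost every $\beta$ has a club $C_\beta\in M$ of order type at most $\delta$. Let
$$S=\{\xi<\mu^+\mid\xi\in C_\beta\text{ for $U$-almost all }\beta\}.$$
Since $[\beta\mapsto C_\beta]_U$ is club in $\sup i[\mu^+]$ and $i[\mu^+]$ is $\omega$-closed, $S$ is unbounded. It is thin by the countable completeness of $U$.
\end{proof}

A thin hull which is cofinal in $\nu^+$ is tightly constrained just below $\nu$. Part (1) of the next lemma is an analogue for hulls of results on decomposable ultrafilters (see \cite{Lipparini}). Part (3) comes from the analysis of exact upper bounds in \cite{Shelah}.

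\begin{lemma}\label{le:tail}
Let $H$ be a thin hull with $\delta,\nu\in H$, where $\nu>2^\delta$ is a cardinal, $\cf^M(\nu)=\omega$, and $H\cap\nu^+$ is unbounded in $\nu^+$. Let $R$ be the set of $M$-regular cardinals in $(\delta,\nu)$.
\begin{enumerate}
\item If $K\supseteq H$ is thin, then $\sup(K\cap\rho)=\sup(H\cap\rho)$ for all large $\rho\in H\cap R$.
\item If $\theta<\nu$, then $\sup(H\cap\rho)$ has cofinality greater than $\theta$ for all large $\rho\in H\cap R$.
\item Suppose that $\nu=\eta^{+\sigma\cdot\omega}$, where $\sigma\geq j(\delta)$ is a cardinal and $\eta=(2^\sigma)^M$. Then there is $\nu'<\nu$ with the following property. If $g$ is a function whose domain is a bounded subset of $H\cap R\cap(\nu',\nu)$, and $g(\rho)\in H\cap\rho$ for all $\rho\in\dom(g)$, then some $h\in H\cap\prod R$ is pointwise above $g$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $M\models\nu^\delta=\nu^+$. So $H$ contains an increasing sequence $\la f_\beta\mid\beta<\nu^+\ra$ in $\prod R$ which dominates the function $\rho\mapsto\sup(Y\cap\rho)$ for every $Y\subseteq\nu$ in $M$ with $|Y|^M\leq\delta$. Since $H$ is cofinal in $\nu^+$, we get:
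\begin{itemize}
\item[$(*)$] If $\la\rho_n\mid n<\omega\ra$ is increasing and cofinal in $R$, $x_n<\rho_n$, and $\{x_n\mid n<\omega\}$ is thin, then there is $\beta\in H\cap\nu^+$ with $x_n<f_\beta(\rho_n)$ for all large $n$.
\end{itemize}
Note that $f_\beta(\rho)\in H\cap\rho$ whenever $\beta,\rho\in H$.

If (1) fails, there are cofinally many $\rho_n\in H\cap R$ and $x_n\in K$ with $\sup(H\cap\rho_n)\leq x_n<\rho_n$. This contradicts $(*)$.

If (2) fails, there are cofinally many $\rho_n\in H\cap R$ and cofinal sets $S_n\subseteq H\cap\rho_n$ of size at most $\theta$. By Lemma~\ref{le:SCH}, $|\prod_nS_n|<\nu$. So by $(*)$ there is a single $\beta\in H$ such that $n\mapsto f_\beta(\rho_n)$ eventually dominates every member of $\prod_nS_n$. This is impossible, as $f_\beta(\rho_n)\in H\cap\rho_n$.

If (3) fails, choose counterexamples $g_n$ whose domains lie in successive disjoint intervals above $\eta$ and are cofinal in $\nu$. Let $g=\bigcup_ng_n$ and
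$$D_\beta=\{\rho\in\dom(g)\mid f_\beta(\rho)\leq g(\rho)\}.$$
These sets decrease modulo bounded sets. For $\beta\in H$, the set $D_\beta$ meets every $\dom(g_n)$. Hence every $D_\beta$ is unbounded. Applying $(*)$ to the values of $g$ on a cofinal $\omega$-sequence in $D_\beta$, we find $\beta'>\beta$ such that $D_\beta\setminus D_{\beta'}$ is unbounded.

Let $\varepsilon<\nu^+$ be an ordinal of cofinality $\eta^{++}$ which is closed under $\beta\mapsto\beta'$. By Lemma~\ref{le:short}, $\cf^M(\varepsilon)=\eta^{++}$. Restrict the $f_\beta$ to $R\setminus\eta^+$, a set of size $\sigma$. By Lemma~\ref{le:bad} in $M$, $\varepsilon$ is a good point of the restricted sequence. So for some $\rho_0$, the sets $D_\beta\setminus\rho_0$ are $\subseteq$-decreasing along a cofinal subset of $\varepsilon$. Since $\sigma<\cf(\varepsilon)$, they are eventually constant there. This contradicts the closure of $\varepsilon$.
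\end{proof}

\section{The cover property}

In this section, we prove the central step of the argument.

\begin{theorem}\label{th:cover}
Every $\lambda<\alpha$ is thin.
\end{theorem}

Suppose towards a contradiction that $\lambda<\alpha$ is not thin. By increasing it, we may assume that $\lambda$ is a cardinal and $\lambda\geq2^\delta$. Note that no thin hull contains $\lambda$ as a subset.

For a cardinal $\sigma$, let $\sigma^\dagger=\sigma^{+\sigma\cdot\omega}$. For a scale $f$ at $\mu$ of width $\iota$, let $\Bad(f)$ be the set of regular $\vartheta>\iota$ such that the bad points of $f$ of cofinality $\vartheta$ are stationary in $\mu^+$. Let $\Phi(\lambda)$ be the following first-order statement.
\begin{quote}
For every cardinal $\nu>2^{(\lambda^\dagger)^+}$ of cofinality $\omega$, there is a successor cardinal $\iota\in(\lambda,\lambda^\dagger)$ such that $\nu$ is not a limit point of $\Bad(f)$ for any scale $f$ of width $\iota$.
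\end{quote}
We will show that $V_\alpha\models\Phi(\lambda)$ and $M\models\neg\Phi(j(\lambda))$, which proves the theorem.

\begin{proposition}\label{prop:V}
$V_\alpha\models\Phi(\lambda)$.
\end{proposition}
\begin{proof}
Let $\theta=(\lambda^\dagger)^+$, so that $(\lambda,\theta]$ is short. Fix a cardinal $\nu\in(2^\theta,\alpha)$ of cofinality $\omega$. Let $a=\la\delta,\gamma_\theta,\gamma_{\nu^+}\ra$ and $H=H(a)$. We have $a\in j(Z)$ for a set $Z$ of size $\nu^+$, and Lemma~\ref{le:tight} applies to $H$ at both $\theta$ and $\nu^+$. If $H$ contained $\lambda^{+\xi+1}$ for every $\xi<\lambda$, then we would have $\lambda\subseteq H$. So we can fix a successor cardinal $\iota\in(\lambda,\lambda^\dagger)$ with $\iota\notin H$.

Let $f\in V_\alpha$ be a scale at $\mu$ in $\prod_{\xi<\iota}\rho_\xi$. We will show that $\Bad(f)\cap\nu$ is bounded in $\nu$. We may assume that $\mu>\nu$ and, discarding an initial segment of the coordinates, that $\rho_0>\nu^+$.

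First, we compare $f$ with a scale of $M$ of larger width. Let $x=\min(H\setminus\sup j[\iota])$ and $\iota^*=\cf^M(x)$. Then $\iota^*\in H$, and $\sup(H\cap\iota^*)$ has cofinality $\iota$. By Lemma~\ref{le:tight}(3) and the choice of $\iota$,
$$\iota<\iota^*\leq\theta.$$
In particular, $\iota^*$ is regular in $V$. Let $Y=A_\theta\cap x\in H$. This set contains $j[\iota]$, which is cofinal in $H\cap x$. So $Y$ is cofinal in $x$, and in $M$ it has cofinality $\iota^*$ and size at most $\theta$.

Let $\la r_\zeta\mid\zeta\in Y\ra$ be the restriction of $j(\la\rho_\xi\mid\xi<\iota\ra)$ to $Y$, and let $\mu^*$ be its supremum. Then $\mu^*\geq\mu$ and $\cf(\mu^*)=\iota^*$, so $\mu^*>\mu$. By Corollary~\ref{cor:SCH}, $M$ has a scale $F$ at $\mu^*$ in $\prod_{\zeta\in Y}r_\zeta$, and we take $F\in H$. For $\beta\in H\cap(\mu^*)^+$ and $\varepsilon<\mu^+$, define functions on $\iota$ by
$$G_\beta(\xi)=F_\beta(j(\xi)),\qquad g_\varepsilon(\xi)=j(f_\varepsilon(\xi)).$$

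Any $<^*$-inequality between functions on $Y$ which belong to $H$ holds from a point of $H\cap Y$ onwards, and so from some $j(\xi)$ onwards. Hence the sequence $G$ is increasing. For the same reason, each $g_\varepsilon$ is $<^*$-below some $G_\beta$, because $j(f_\varepsilon)\res Y\in H$. Conversely, $G_\beta(\xi)<\sup j[\rho_\xi]$ by \eqref{eq:cont}, so each $G_\beta$ is $<^*$-below some $g_\varepsilon$. Thus $G$ and $g$ are interleaved. It follows that
$$\gamma=\sup(H\cap(\mu^*)^+)$$
has cofinality $\mu^+$, and so $\gamma<(\mu^*)^+$.

Next, let's argue that $\gamma$ is a good point of $F$ in $M$. Otherwise, we apply Lemma~\ref{le:bad} in $M$ with $\theta_0=(2^\theta)^+$. It gives $\cf^M(\gamma)=\bar\mu^+$, where $\iota^*\leq\cf^M(\bar\mu)\leq\theta$. By Lemma~\ref{le:short}, $\bar\mu=\mu$ and $\cf^M(\mu)=\cf(\mu)=\iota$. This contradicts $\iota<\iota^*$.

Finally, we pull this goodness back to $f$. The hull $K=H(\la a,\gamma\ra)$ is thin and contains $H$. Let $S\in K$ be an unbounded subset of $\gamma$ along which $F$ is pointwise increasing on a final segment of $Y$. Then $S\cap K$ is cofinal in $\gamma$. By Lemma~\ref{le:tail}(1), there is $w\in(\theta,\nu)$ such that $\sup(K\cap\rho)=\sup(H\cap\rho)$ for every $M$-regular $\rho\in H\cap(w,\nu)$.

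By a closure argument, there is a club $E\subseteq\mu^+$ such that each $\varepsilon\in E$ has an associated $\beta_\varepsilon<\gamma$ with these two properties:
\begin{enumerate}
\item $\beta_\varepsilon$ is a limit point of $H$ and of $S\cap K$.
\item $g\res\varepsilon$ and $G\res(H\cap\beta_\varepsilon)$ are interleaved.
\end{enumerate}
Suppose that $\varepsilon\in E$ has cofinality $\vartheta\in(w,\nu)$. Let $\beta=\min(H\setminus\beta_\varepsilon)$ and $\rho=\cf^M(\beta)$. Then $\sup(H\cap\rho)$ has cofinality $\vartheta$, so $w<\rho\leq\nu^+$ by Lemma~\ref{le:tight}(3). Since $H$ is cofinal in $\nu^+$ and $\nu$ is singular in $M$, we have $\rho<\nu$. By the choice of $w$ and Lemma~\ref{le:hulls}(1), $\sup(K\cap\beta)=\beta_\varepsilon$.

So $S\cap K\cap\beta$ is cofinal in $K\cap\beta$, and by the elementarity of $K$, the set $S\cap\beta$ is unbounded in $\beta$. Thus $\beta$ is a good point of $F$ in $M$. Since $\beta\in H$, we can find in $H$ a cofinal subset of $\beta$ and a final segment of $Y$ witnessing this. They show that $G\res(H\cap\beta_\varepsilon)$ is good. By Lemma~\ref{le:sandwich}, $\varepsilon$ is a good point of $g$, and hence of $f$. Therefore $\Bad(f)\cap(w,\nu)=\emptyset$.
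\end{proof}

\begin{proposition}\label{prop:M}
$M\models\neg\Phi(j(\lambda))$.
\end{proposition}
\begin{proof}
Let $\bar\lambda=j(\lambda)$, and define
$$\theta=(\bar\lambda^\dagger)^+,\quad\Lambda=\theta^\dagger,\quad\sigma=\Lambda^+,\quad\eta=(2^\sigma)^M,\quad\Omega=\eta^{+\sigma\cdot\omega}.$$
Each of these is the image under $j$ of the cardinal defined in the same way from $\lambda$. So we may take $\chi$ with $\cf^M(j(\chi))>\Omega$. The intervals $(\bar\lambda,\theta]$, $(\theta,\sigma]$ and $(\eta,\Omega^+]$ are short.

By Lemma~\ref{le:thinexists}, there is a thin hull $H_0$ with $\delta,\bar\lambda\in H_0$ which is cofinal in both $\Lambda^+$ and $\Omega^+$. By Lemma~\ref{le:tail}(2), there is a cardinal $w\in H_0\cap(\theta,\Lambda)$ such that
\begin{equation}\label{eq:w}
\cf(\sup(H_0\cap\rho))>\theta\text{ for every $M$-regular }\rho\in H_0\cap(w,\Lambda).
\end{equation}
Let $H=H_0[w]$. We do not claim that $H$ is thin.

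First, let's show that $\Lambda\not\subseteq H$. Let $\xi_0<\lambda$ be the least ordinal not in $H_0$, and let $\xi_1=\min(H_0\setminus\xi_0)\leq\bar\lambda$. Choose $m<\omega$ with $\pi=\theta^{+\theta\cdot m}>w$, and let $\rho=\pi^{+\xi_1+1}\in H_0\cap\Lambda$. By Lemma~\ref{le:hulls}(2) and (3), $|H_0\cap\rho|\leq\pi^{+\xi_0+1}<\rho$. So $H\cap\rho$ is bounded in $\rho$, by Lemma~\ref{le:hulls}(4).

Let $\zeta_0$ be the least ordinal not in $H$, and let $\zeta_1=\min(H\setminus\zeta_0)$. Then $w<\zeta_0<\zeta_1<\Lambda$. Also, $\zeta_1$ is regular in $M$, since otherwise $H$ would be cofinal in it. Apply Lemma~\ref{le:tail}(3) to $H_0$ at $\Omega$, and choose $n<\omega$ such that $\eta_n=\eta^{+\sigma\cdot n}$ is above the resulting bound. Let
$$\nu_0=\eta_n^{+\zeta_0},\qquad\nu_1=\eta_n^{+\zeta_1}.$$
Then $\nu_1\in H$ and $H\cap\nu_1\subseteq\nu_0$.

Fix a successor cardinal $\iota\in(\bar\lambda,\bar\lambda^\dagger)$, and note that $\iota+1\subseteq H$. We will show that
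\begin{equation}\label{eq:goal}
M\models\text{there is a scale $f$ of width $\iota$ with $\Bad(f)\cap\nu_1$ unbounded in $\nu_1$.}
\end{equation}
Let $\bar\mu=\nu_0^{+\iota}$, so that $\bar\mu^+<\nu_1$. By Lemma~\ref{le:hulls}(2), $|H_0\cap\Omega|=\Omega$. So we can let $\mu$ be the least ordinal such that $H_0\cap\mu$ has order type $\bar\mu$. Then $\nu_1<\mu<\Omega$. For each successor cardinal $\vartheta\in(\nu_0,\bar\mu)$, let $\rho_\vartheta\in H_0$ be the ordinal such that $H_0\cap\rho_\vartheta$ has order type $\vartheta$. Since $\vartheta$ is regular, $\rho_\vartheta$ is regular in $M$, and hence a successor cardinal. The $\rho_\vartheta$ lie above $\eta_n$ and are cofinal in $\mu$. So $\mu$ is a limit cardinal of cofinality $\iota$. Since $\bar\lambda<\cf^M(\mu)\leq\sigma$, Lemma~\ref{le:short} gives $\cf^M(\mu)=\iota$. By Lemma~\ref{le:hulls}(4), applied to the $\rho_\vartheta$,
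$$|H\cap\mu|=\bar\mu.$$

Let's argue that $\mu\in H$. The ordinal $x=\min(H_0\setminus\mu)$ is a limit cardinal in $(\eta,\Omega]$, so $\tau=\cf^M(x)\leq\sigma$. The ordinal $\sup(H_0\cap\tau)$ has cofinality $\iota$. Since $H_0$ is cofinal in $\sigma$, it follows from \eqref{eq:w} that $\tau\leq w$. Let $e\in H_0$ be an increasing continuous cofinal map from $\tau$ to $x$. Then either $\mu=x$ or $\mu=e(\sup(H_0\cap\tau))$. In both cases $\mu\in H$.

Next, we show that $\gamma=\sup(H\cap\mu^+)$ has cofinality $\bar\mu^+$. By Lemma~\ref{le:hulls}(2), $\cf(\gamma)\leq\bar\mu^+$. Suppose that $B\subseteq H\cap\gamma$ is cofinal and $|B|<\bar\mu$. Since $M\models\mu^\sigma=\mu^+$, there is a scale $F\in H$ in the product of all successor cardinals in $(\eta,\mu)$. The ordinal $\sup(H\cap\rho_\vartheta)=\sup(H_0\cap\rho_\vartheta)$ has cofinality $\vartheta$. So for $\vartheta>|B|$ we can choose $g(\rho_\vartheta)\in H_0\cap\rho_\vartheta$ above all the values $F_\beta(\rho_\vartheta)$ with $\beta\in B$. By Lemma~\ref{le:tail}(3), some $h\in H_0$ in the product is pointwise above $g$. But $h\res(\eta,\mu)\in H$, so it is $<^*F_\beta$ for some $\beta\in H$, and hence for some $\beta\in B$. This contradicts the choice of $g$. As $\bar\mu$ is singular, we conclude that $\cf(\gamma)=\bar\mu^+$. Hence $\gamma<\mu^+$, and $\cf^M(\gamma)=\bar\mu^+$ by Lemma~\ref{le:short}.

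Now let $f\in H$ be a scale of $M$ at $\mu$ of width $\iota$. Then $\gamma$ is a bad point of $f$ in $M$. Otherwise, by Lemma~\ref{le:sandwich}, there would be $\xi<\iota$ such that $f_\beta(\xi)$ is strictly increasing along a cofinal set of $\beta\in H\cap\gamma$. This would give $\bar\mu^+$ distinct elements of $H\cap\mu$.

The point $\gamma$ belongs to every club $C\in H$ of $\mu^+$. Its cofinality in $M$ lies in $(y,\nu_1)$ for every $y\in H\cap\nu_1$. By the elementarity of $H$, the model $M$ satisfies that for every club $C\subseteq\mu^+$ and every $y<\nu_1$, there is a bad point of $f$ in $C$ with cofinality in $(y,\nu_1)$. There are fewer than $\mu^+$ possible cofinalities, so \eqref{eq:goal} follows.

To finish, work in $M$. For each successor cardinal $\iota\in(\bar\lambda,\bar\lambda^\dagger)$, choose a scale $f^\iota$ as in \eqref{eq:goal}. There are fewer than $\zeta_1=\cf(\nu_1)$ such $\iota$. So the sets $\Bad(f^\iota)$ have a common limit point $\nu\in(\eta,\nu_1)$ of cofinality $\omega$. Since $\eta\geq2^\theta$, this $\nu$ is a counterexample to $\Phi(\bar\lambda)$.
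\end{proof}

\section{The closure theorem}\label{sec:closure}

In this section, we finish the proof of Theorem~\ref{th:closure}. The cover property lets $M$ compute an exact upper bound correctly, and cardinal correctness then lets it read off $j$ from the cofinalities of the values.

\begin{proof}[Proof of Theorem~\ref{th:closure}]
Let $\sigma<\alpha$ be the successor of a cardinal above $\delta$ of cofinality $\omega$. Such $\sigma$ are cofinal in $\alpha$, so it suffices to show that $j\res\sigma\in M$. Let $\eta=2^\sigma$ and $\mu=\eta^{+\sigma\cdot\omega}$. Order $\omega\times\sigma$ lexicographically, and put
$$\rho(n,\xi)=\eta^{+\sigma\cdot n+\xi+1},\qquad P=\prod_{(n,\xi)\in\omega\times\sigma}\rho(n,\xi).$$
By Corollary~\ref{cor:SCH}, there is a scale $f$ at $\mu$ in $P$. Let $A=A_\sigma$ and $\gamma=\gamma_{\mu^+}$, as in Lemma~\ref{le:tight}. In $M$, the sequence $\la j(f)_\beta\res(\omega\times A)\mid\beta<\gamma\ra$ is increasing, and its length has cofinality $\mu^+>2^{|A|}$. Let $h\in M$ be an exact upper bound for it in $M$. By Lemma~\ref{le:eub}, for all large $n$ and all $\zeta\in A$,
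$$\delta<\cf^M(h(n,\zeta))\leq\mu^+.$$
In $V$, define
$$u(n,\zeta)=\sup\{j(g)(n,\zeta)+1\mid g\in P\}.$$
We claim that for all large $n$, we have $h(n,\zeta)=u(n,\zeta)$ for every $\zeta\in A$.

Suppose first that $h(n,\zeta_n)<u(n,\zeta_n)$ for infinitely many $n$. The value $j(g)(n,\zeta)$ depends only on $g\res(\{n\}\times\sigma)$. So there is a single $g\in P$ with $j(g)(n,\zeta_n)\geq h(n,\zeta_n)$ for all these $n$. But $g<^*f_\varepsilon$ for some $\varepsilon$, and so $j(g)<^*j(f)_{j(\varepsilon)}<^*h$ on $\omega\times A$, a contradiction.

Suppose next that $u(n,\zeta_n)<h(n,\zeta_n)$ for infinitely many $n$. In $M$, fix increasing cofinal maps $e_{n,\zeta}:\cf^M(h(n,\zeta))\to h(n,\zeta)$. For all large such $n$, choose $x_n<\mu^+$ with $e_{n,\zeta_n}(x_n)\geq u(n,\zeta_n)$. By Theorem~\ref{th:cover}, the $x_n$ belong to a set $Y\in M$ with $|Y|^M\leq\delta$. The function $k(n,\zeta)=\sup e_{n,\zeta}[Y]$ belongs to $M$, and $k<^*h$. By exactness, $k<^*j(f_\varepsilon)$ for some $\varepsilon<\mu^+$. But $j(f_\varepsilon)(n,\zeta_n)<u(n,\zeta_n)\leq k(n,\zeta_n)$ for infinitely many $n$. This proves the claim.

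Fix a large $n$, and let $\xi<\sigma$. Then $h(n,j(\xi))=\sup j[\rho(n,\xi)]$ has cofinality $\rho(n,\xi)$. Since $(\eta,\mu^+]$ is short, its cofinality in $M$ is the same. Now let $\zeta\in A$ with $\zeta>j(\xi)$. Any $\rho(n,\xi)$ members of $P$ are pointwise bounded by a single member of $P$ on the coordinates $(n,\xi')$ with $\xi'>\xi$. Hence $h(n,\zeta)=u(n,\zeta)$ has cofinality greater than $\rho(n,\xi)$, in $V$ and therefore in $M$. Thus
$$j(\xi)=\max\{\zeta\in A\mid\cf^M(h(n,\zeta))\leq\eta^{+\sigma\cdot n+\xi+1}\}.$$
Since $M$ is cardinal correct, this defines $j\res\sigma$ in $M$.

Finally, if $X\subseteq\sigma$, then $X=\{\xi<\sigma\mid j(\xi)\in j(X)\}\in M$. Every element of $V_\alpha$ is coded by such a set, so $V_\alpha\subseteq M$.
\end{proof}

\section{Cardinal correct extendible cardinals}

In this section, we show that the variants of cardinal correct extendibility coincide and imply supercompactness. In fact, a single embedding is enough. The proof adapts the corresponding argument for extendible cardinals \cite[23.15]{Kanamori}.

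\begin{theorem}\label{th:single}
Suppose that $\alpha\in C^{(3)}$, $M$ is transitive and cardinal correct, and $j:V_\alpha\to M$ is elementary with critical point $\kappa$. Then $\kappa$ is cardinal correct extendible.
\end{theorem}
\begin{proof}
Let $\kappa_0=\kappa$, and let $\kappa_{n+1}=j(\kappa_n)$ for as long as $\kappa_n<\alpha$. Kunen's argument shows that if all $\kappa_n$ are defined and $\lambda=\sup_n\kappa_n<\alpha$, then $j[\lambda]\notin M$ (see \cite[23.12]{Kanamori}). So by Theorem~\ref{th:closure}, every ordinal below $\alpha$ is less than some $\kappa_n$.

Fix a limit ordinal $\beta\in(\kappa,\alpha)$. We show by induction on $n\geq1$ that, if $\kappa_n$ is defined, there are a cardinal correct $N$ and an elementary $i:V_\beta\to N$ with $\crit(i)=\kappa$ and $i(\kappa)\geq\kappa_n$. For $n=1$, take $j\res V_\beta$. Suppose that the statement holds for $n$ and that $\kappa_n<\alpha$. It is $\Sigma_2$, so there is a witness $i:V_\beta\to N$ in $V_\alpha$. The model $j(N)$ is cardinal correct in $M$, and hence in $V$. So $j\circ i:V_\beta\to j(N)$ is a witness for $n+1$.

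In particular, there is such an $i$ with $i(\kappa)>\beta$, and hence there is one in $V_\alpha$. So $\kappa$ is cardinal correct extendible in $V_\alpha$. This property is $\Pi_3$, so it holds in $V$.
\end{proof}

\begin{corollary}\label{cor:cce}
The following are equivalent for a cardinal $\kappa$, and they imply that $\kappa$ is supercompact.
\begin{enumerate}
\item $\kappa$ is weakly cardinal correct extendible.
\item $\kappa$ is cardinal correct extendible pushing up some $\delta$.
\item $\kappa$ is cardinal correct extendible.
\end{enumerate}
\end{corollary}
\begin{proof}
Clearly (3) implies (2) and (2) implies (1). Theorem~\ref{th:single} shows that (1) implies (3). Given $\lambda\geq\kappa$, take $\alpha\in C^{(3)}$ above $\lambda$ and an embedding $j:V_\alpha\to M$ witnessing (3). By Theorem~\ref{th:closure}, $j[\lambda]\in j(P_\kappa(\lambda))$. So $\{X\subseteq P_\kappa(\lambda)\mid j[\lambda]\in j(X)\}$ is a normal fine $\kappa$-complete ultrafilter.
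\end{proof}

\section{The logic $\cL(I)$}

In this section, we complete the proof of Theorem~\ref{th:main}. Let $\cL_{\kappa,\omega}(I)$ be the extension of $\cL(I)$ by conjunctions and disjunctions of length less than $\kappa$.

\begin{proposition}\label{prop:compact}
If $\kappa$ is cardinal correct extendible, then it is a strong compactness cardinal for $\cL_{\kappa,\omega}(I)$, and hence for $\cL(I)$.
\end{proposition}
\begin{proof}
Let $T$ be a theory all of whose subsets of size less than $\kappa$ have models. Take $\alpha\in C^{(3)}$ with $T,\kappa\in V_\alpha$, so that $V_\alpha$ contains such models. Let $j:V_\alpha\to M$ witness the cardinal correct extendibility of $\kappa$. By Theorem~\ref{th:closure}, $j[T]$ belongs to $M$. There it is a subset of $j(T)$ of size less than $j(\kappa)$, so $M$ has a model of it. Two sets in $M$ are equinumerous in $M$ exactly when they are equinumerous in $V$, so this really is a model of $j[T]$. Since $\crit(j)=\kappa$, the theory $j[T]$ is just $T$ with its symbols renamed.
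\end{proof}

\begin{theorem}\label{th:ULS}
If $\ULS(\cL(I))$ exists, then it is the least cardinal correct extendible cardinal.
\end{theorem}
\begin{proof}
By Theorem~\ref{th:GO}(3) and Corollary~\ref{cor:cce}, there is a least cardinal correct extendible cardinal $\kappa$, and it is supercompact. By Proposition~\ref{prop:compact} and Theorem~\ref{th:GO}(1), $\ULS(\cL(I))\leq\SULS(\cL(I))\leq\kappa$.

Suppose that $\ULS(\cL(I))<\kappa$. That a given structure has an extension of at least a given size satisfying a given $\cL(I)$-sentence is a $\Sigma_2$ assertion. Supercompact cardinals are $\Sigma_2$-correct, so $V_\kappa$ satisfies that $\ULS(\cL(I))$ exists. By Theorem~\ref{th:GO}(3) in $V_\kappa$, some $\kappa_0<\kappa$ is weakly cardinal correct extendible in $V_\kappa$.

Let $\beta>\kappa$ be a limit ordinal. Take $\alpha\in C^{(3)}$ above $\beta$, and let $j:V_\alpha\to M$ witness the cardinal correct extendibility of $\kappa$. Then $\kappa_0$ is weakly cardinal correct extendible in $V_{j(\kappa)}^M$. By Theorem~\ref{th:closure}, $V_\beta^M=V_\beta$. So $M$ contains an elementary embedding of $V_\beta$, with critical point $\kappa_0$, into a model which is cardinal correct in $M$ and hence in $V$. Thus $\kappa_0$ is weakly cardinal correct extendible. By Corollary~\ref{cor:cce}, this contradicts the minimality of $\kappa$.
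\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The first assertion is Corollary~\ref{cor:cce}. By Proposition~\ref{prop:compact} and Theorem~\ref{th:GO}(1), the existence of each cardinal on the list implies that the next one exists and is no larger. By Theorem~\ref{th:ULS}, the last one equals the first.
\end{proof}

In particular, if some $\kappa\leq\delta$ is cardinal correct extendible pushing up $\delta$, then $\delta$ is a strong compactness cardinal for $\cL(I)$. Also, $\ULS(\cL(I))$ is cardinal correct extendible pushing up itself. Together with Corollary~\ref{cor:cce}, this answers positively the three questions from \cite{GO} mentioned in the introduction.

If a logic extends $\cL(I)$ and has a $\ULS$ number, then $\ULS(\cL(I))$ exists and is no larger. So Magidor's theorem \cite{Magidor} gives the following.

\begin{corollary}
Suppose that $\sL$ extends $\cL(I)$ and that $\ULS(\sL)$ exists. Then there is a supercompact cardinal $\kappa\leq\ULS(\sL)$. In particular, every structure in a finite language satisfying a second-order sentence has a substructure of size less than $\kappa$ satisfying it.
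\end{corollary}

By \cite{GOP}, the least cardinal correct extendible cardinal can be the least strongly compact cardinal. By \cite[Section 11]{GO}, $\ULS(\cL(I))$ can be larger than the least supercompact cardinal. Combining these with Theorem~\ref{th:main}, we see that both possibilities left open by our lower bound occur.

\begin{corollary}
Relative to an extendible cardinal, each of the following is consistent.
\begin{enumerate}
\item $\ULS(\cL(I))$ is the least supercompact cardinal.
\item $\ULS(\cL(I))$ is a supercompact cardinal other than the least one.
\end{enumerate}
\end{corollary}

Gitman and Osinski also asked whether a cardinal correct extendible $\kappa$ is a strong compactness cardinal for $\cL_{\kappa,\kappa}(I)$, which has infinite quantifier blocks. Proposition~\ref{prop:compact} answers this only for $\cL_{\kappa,\omega}(I)$. Theorem~\ref{th:cover} says nothing about sets of ordinals above $\alpha$, and the full question remains open. So does the following.

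\begin{question}
Does the existence of $\ULS(\cL(I))$ imply the consistency of an extendible cardinal?
\end{question}

\end{document}
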